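\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\db}{\partial_{\bar z}}
\newcommand{\av}[1]{\langle #1\rangle_r}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Weak coupling for Pauli operators]{Weak coupling for Pauli operators with integrable fields and indefinite potentials}
\author{Claude}
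\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the weak coupling asymptotics of all negative eigenvalues of the two-dimensional Pauli operator perturbed by a potential of arbitrary sign. The magnetic field may be any integrable function, or a finite measure. The only decay condition on the potential is that the negative spectrum be finite for small coupling of either sign. No symmetry or non-degeneracy is assumed. Several new laws appear, among them the power $\alpha^{2/(1+\mu)}$ of the coupling constant, where $\mu$ is the fractional part of the flux.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

We study the negative spectrum of $P-\alpha V$ for small $\alpha>0$, where
$$
P=\big(\sigma\cdot(-i\nabla+A)\big)^2\qquad\text{in } L_2(\R^2,\C^2)
$$
is the Pauli operator with a magnetic field $B=\curl A$ of finite flux $\Phi=(2\pi)^{-1}\int B$. If $B$ decays quickly, then $P$ has finitely many square integrable zero modes \cite{AC} and one or two further bounded ones, called virtual levels. For bounded $B$ of compact support, Weidl \cite{W} proved that the number of weakly coupled eigenvalues equals the number of non-negative eigenvalues of the matrix of $V$ between all these modes.

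Frank, Morozov and Vugalter \cite{FMV} computed the asymptotics of the eigenvalues for radial, compactly supported $B$ and $V\geq0$. The zero modes give eigenvalues of order $\alpha$. The virtual levels give the order $\alpha^{1/\mu}$ if $|\Phi|$ has fractional part $\mu>0$, and the orders $\alpha/|\ln\alpha|$ and $e^{-c/\alpha}$ for non-zero integer flux. Radial symmetry was removed by Kova\v r\'\i k \cite{Ko} for $0<\Phi<1$ and by Baur \cite{Ba} for all $\Phi$, using resolvent expansions. Baur's theorems, the most general ones known to us, require $B$ to be continuous and $O(|x|^{-7-\delta})$, and $0\leq V\leq C(1+|x|)^{-6-\delta}$. An Aharonov--Bohm field is treated in \cite{FiK}.

These papers leave three questions open. The first is that of non-radial potentials which change sign, posed in \cite{Ba}. The second is the degenerate case, in which the matrix of $V$ has a kernel. It was left open in \cite{FMV} even for radial data, while for $B=0$ it goes back to Simon \cite{S}. The third, also raised in \cite{Ba}, is how far the decay assumptions can be weakened, with $B\in L_1$ as the natural limit. We answer all three.

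The answer contains more than the known laws with new constants. For example, let $B$ be radial with compact support and $1<\Phi<2$, and let $V(x)=x_1U(|x|)$, where $0\not\equiv U\geq0$ is bounded with compact support. Then there is exactly one weakly coupled eigenvalue, and
\begin{equation}\label{eq:dipole}
\lambda(\alpha)\sim-c\,\alpha^{2/\Phi}.
\end{equation}
Here is the reason. At energy $-\kappa^2$ the zero mode has a cost of order $\kappa^2$, and the virtual level one of order $\kappa^{2\Phi-2}$. The potential has mean zero in both states, but it couples them. Binding therefore occurs when the product of the two costs is of order $\alpha^2$.

Our proof is variational, like that of \cite{FMV}, and uses no resolvent expansion. We minimize the unperturbed energy while prescribing finitely many Fourier coefficients on the unit circle. This gives a finite matrix, which we compute asymptotically for an arbitrary field. A Hardy inequality shows that the remaining degrees of freedom enter only through a term of order $\alpha^2$. What is left is linear algebra.

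\subsection{Main results}

We identify $x\in\R^2$ with $z=x_1+ix_2=re^{i\varphi}$ and write $\av{f}$ for the mean of $f$ over the circle $|x|=r$.

\begin{assumption}\label{ass:b}
$B$ is a real Borel measure on $\R^2$ of finite total variation, and $|B(\{y\})|<2\pi$ for all $y$.
\end{assumption}

This includes every $B\in L_1(\R^2)$. With an arbitrary constant $\xi_0\in\R$ put
$$
\xi(x):=\xi_0-\frac1{2\pi}\int\ln\frac{|x-y|}{\max\{1,|y|\}}\dd B(y).
$$
Then $e^{\pm2\xi}$ are locally integrable; see Lemma \ref{lem:block}. Following Erd\H os and Vougalter \cite{EV}, we define $P=P^+\oplus P^-$ by the closed form
$$
4\int\Big(e^{-2\xi}\,|\db(e^{\xi}\psi^+)|^2+e^{2\xi}\,|\partial_z(e^{-\xi}\psi^-)|^2\Big)\dd x
$$
on its maximal domain. For locally bounded $B$ this is the usual Pauli operator. Complex conjugation turns $P^+$ into the operator $P^-$ of the field $-B$. It is therefore enough to describe $P^--\alpha V$ for every $\Phi\in\R$. This also covers different potentials in the two spin components.

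\begin{assumption}\label{ass:v}
$V$ is real, measurable and not almost everywhere zero, and
\begin{enumerate}
\item[(a)] $|V|$ is form bounded with respect to $P^-$;
\item[(b)] for small $\alpha>0$ the negative spectral subspaces of $P^-\pm\alpha V$ are finite dimensional.
\end{enumerate}
\end{assumption}

Condition (a) serves to define the operators. For $V\geq0$, condition (b) is necessary for the conclusion of Theorem \ref{main}, and in general it is necessary for that conclusion to hold for both $V$ and $-V$. Given (a), it holds if $V=O(|x|^{-2-\delta})$ at infinity for some $\delta>0$, and for $\Phi\notin\Z$ already if $V=O(|x|^{-2})$; see Lemma \ref{lem:v}.

The anti-unitary substitution $\psi^-=(2\pi)^{-1/2}e^{\xi}\,\overline u$ turns the form of $P^--\alpha V$ into $t-\alpha v$ in $L_2(\nu)$, where
$$
\mathrm d\nu:=\frac{e^{2\xi}}{2\pi}\dd x,\qquad t[u]:=\int|2\db u|^2\dd\nu,\qquad v[u]:=\int V|u|^2\dd\nu .
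$$

\emph{Quantities attached to $B$.} Let $\Phi(r):=(2\pi)^{-1}B(\{|x|<r\})$. By Newton's theorem,
\begin{equation}\label{eq:L}
L(r):=r^{2\Phi}e^{2\av\xi}=L(1)\exp\Big(2\int_1^r\big(\Phi-\Phi(s)\big)\frac{\mathrm ds}s\Big).
\end{equation}
This function is slowly varying at infinity. For $k\in\N_0$ put $\mu_k:=\Phi-k$ and $\sigma_k(r):=r^{1-2\mu_k}L(r)$, and let
$$
N:=\#\Big\{k:\int_1^\infty\sigma_k\dd r<\infty\Big\},\qquad
n:=\#\Big\{k:\int_1^\infty\frac{\mathrm dr}{\sigma_k}=\infty\Big\}.
$$
Let $Z_0\subset Z$ be the spaces of polynomials in $z$ of degree less than $N$ and less than $n$. We shall see that $Z_0$ is the kernel of $t$. The indices $N\leq k<n$ are the virtual levels. There are at most two of them, and they satisfy $0\leq\mu_k\leq1$. If $\Phi<0$, then $n=0$.

For small $\kappa>0$ we put $m_k(\kappa):=\kappa^2$ if $k<N$. For $N\leq k<n$ and $\mu=\mu_k$ we put
\begin{equation}\label{eq:m}
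m_k(\kappa):=\begin{cases}
\kappa^2\int_1^{1/\kappa}L(r)\,r^{-1}\dd r,&\mu=1,\\[2pt]
\gamma_\mu\,\kappa^{2\mu}L(1/\kappa),&0<\mu<1,\\[2pt]
\big(\int_1^{1/\kappa}L(r)^{-1}r^{-1}\dd r\big)^{-1},&\mu=0,
\end{cases}
\end{equation}
where $\gamma_\mu:=2^{1-2\mu}\,\Gamma(1-\mu)/\Gamma(\mu)$.

\emph{Quantities attached to $V$.} On $Z$ we have the Hermitian form $v[p,p']=\int V\overline p\,p'\dd\nu$. The integral converges absolutely if $V$ has one sign or decays as described above. In general it is a limit of cut-off integrals. Let
$$
\mathcal K:=\{p\in Z:\ v[p,p']=0\text{ for all }p'\in Z\}.
$$
For $p\in\mathcal K$ the equation $2\partial_zg=Vp\,e^{2\xi}$ has a unique solution $g_p\in L_2(e^{-2\xi}\mathrm dx)$, and
\begin{equation}\label{eq:w}
w[p]:=\frac1{2\pi}\int|g_p|^2e^{-2\xi}\dd x
\end{equation}
is positive definite on $\mathcal K$. If $V$ has compact support, then $g_p=(2\pi\bar z)^{-1}*(Vp\,e^{2\xi})$. These facts are proved in Subsection \ref{sec:pot}.

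We call a basis $e_0,\dots,e_{n-1}$ of $Z$ \emph{adapted} if
\begin{enumerate}
\item[(i)] $e_0,\dots,e_{N-1}$ is an orthonormal basis of $Z_0\subset L_2(\nu)$, and $e_k$ is monic of degree $k$ for $k\geq N$;
\item[(ii)] each row of the matrix $v_{jk}:=v[e_j,e_k]$ has at most one non-zero entry;
\item[(iii)] the $e_j$ belonging to zero rows, which span $\mathcal K$, are $w$-orthogonal.
\end{enumerate}
Such a basis always exists. Lemma \ref{lem:basis} gives a procedure for finding it.

\begin{theorem}[Asymptotics of all negative eigenvalues]\label{main}
Let Assumptions \ref{ass:b} and \ref{ass:v} hold and fix an adapted basis. For all sufficiently small $\alpha>0$ the negative spectrum of $P^--\alpha V$ consists, with multiplicities, of exactly the following eigenvalues $\lambda=-\kappa^2$. They tend to zero and obey the stated relations as $\alpha\to0+$.
\begin{enumerate}
\item[(A)] One for each $j$ with $v_{jj}>0$, and $m_j(\kappa)\sim\alpha\,v_{jj}$.
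\item[(B)] One for each pair $j<k$ with $v_{jk}\neq0$, and $m_j(\kappa)\,m_k(\kappa)\sim\alpha^2|v_{jk}|^2$.
\item[(C)] One for each $j$ with $e_j\in\mathcal K$, and $m_j(\kappa)\sim\alpha^2w[e_j]$.
\end{enumerate}
In particular, their number is the number of non-negative eigenvalues of $(v_{jk})$.
\end{theorem}

Let us solve these relations when $\int\ln(2+|y|)\dd|B|<\infty$. We then choose $\xi_0$ so that $\xi=-(2\pi)^{-1}\ln|\cdot|*B$, which gives $L(r)\to1$. Cases (A) and (C) read as follows.
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
&\text{(A)},\ a=v_{jj}&\text{(C)},\ a=w[e_j]\\ \hline
j<N&|\lambda|\sim a\alpha&|\lambda|\sim a\alpha^2\\
\mu_j=1&|\lambda|\sim2a\alpha/|\ln\alpha|&|\lambda|\sim a\alpha^2/|\ln\alpha|\\
\mu_j=\mu\in(0,1)&|\lambda|\sim(a\alpha/\gamma_\mu)^{1/\mu}&|\lambda|\sim(a\alpha^2/\gamma_\mu)^{1/\mu}\\
\mu_j=0&\ln|\lambda|\sim-2/(a\alpha)&\ln|\lambda|\sim-2/(a\alpha^2)
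\end{array}
$$
In case (B), with $a=|v_{jk}|$,
$$
|\lambda|\sim\begin{cases}
(a^2\alpha^2/\gamma_\mu)^{1/(1+\mu)},&j<N,\ \mu_k=\mu\in(0,1),\\
\sqrt2\,a\,\alpha\,|\ln\alpha|^{-1/2},&j<N,\ \mu_k=1,\\
a^2\alpha^2|\ln\alpha|,&j<N,\ \mu_k=0,\\
a^2\alpha^2,&\mu_j=1,\ \mu_k=0.
\end{cases}
$$
The first line contains \eqref{eq:dipole}. All twelve laws occur. Indeed, the functions $\bar z^jz^k$ are linearly independent, so every Hermitian form on $Z$ comes from some real $0\not\equiv V\in C_0^\infty$.

If $V\geq0$, only case (A) is present. The $v_{jj}$ with $j<N$ are then the eigenvalues of $v$ on $Z_0$, and for $k\geq N$ the number $v_{kk}$ is the minimum of $v$ over monic polynomials of degree $k$.

\begin{remark}
A slowly decaying field changes both the laws and the number of eigenvalues, even for $V\geq0$. Let $B(x)=b\,|x|^{-2}(\ln|x|)^{-2}$ for large $|x|$, so that $L(r)$ is eventually a multiple of $(\ln r)^{2b}$. If $0<\Phi\notin\Z$, the virtual level gives $|\lambda|\asymp\alpha^{1/\mu}|\ln\alpha|^{-2b/\mu}$. If $\Phi\in\N_0$, the eigenvalue with index $j=\Phi$ satisfies $|\ln|\lambda||\asymp\alpha^{-1/(1-2b)}$ for $b<1/2$ and $\ln|\ln|\lambda||\asymp1/\alpha$ for $b=1/2$. For $b>1/2$ it is absent.
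\end{remark}

With a little more decay we get remainders in the non-degenerate case. Put $\theta_\kappa:=\kappa^{2\min\{\mu,1-\mu\}}$ if $\Phi$ has fractional part $\mu>0$, and $\theta_\kappa:=|\ln\kappa|^{-1}$ if $\Phi\in\Z$.

\begin{theorem}[Remainder estimates]\label{mainrem}
In the situation of Theorem \ref{main} assume that, for some $\delta>0$,
$$
\int|y|^{1+\delta}\dd|B|<\infty\qquad\text{and}\qquad V(x)=O(|x|^{-2-\delta})\quad\text{as }|x|\to\infty,
$$
and normalize $\xi$ so that $L\to1$. Assume that $(v_{jk})$ is diagonal and invertible. Then the eigenvalue $-\kappa^2$ belonging to $v_{jj}>0$ satisfies
$$
m_j(\kappa)=\alpha\,v_{jj}\big(1+O(\theta_\kappa)\big),
$$
where $m_j$ may be computed with $L\equiv1$.
\end{theorem}

The condition on $(v_{jk})$ means that $v$ is non-degenerate on the polynomials of degree less than $k$ for each $k=N,\dots,n$. It holds generically, and always if $V\geq0$. For $\Phi\notin\Z$ the relative error is $O(\alpha^{\min\{\mu,1-\mu\}})$ if $j<N$ and $O(\alpha^{\min\{1,1/\mu-1\}})$ if $j=N$. For $\Phi\in\Z$ it is $O(|\ln\alpha|^{-1})$ if $j<\Phi$ and $O(\alpha)$ if $j=\Phi$. Thus Theorem \ref{mainrem} contains the three main theorems of \cite{Ba}. It lowers the decay exponents $7$ and $6$ to $3$ and $2$ and allows $V$ to change sign.

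For radial data the remainders of \cite{FMV} with $j<N$ are often smaller than ours. As in all the papers cited above on Pauli operators with regular fields, our laws for an exponentially small eigenvalue concern only its logarithm. We do not consider potentials that produce infinitely many eigenvalues at every coupling; for $B=0$ see \cite{BSW}.

\subsection{Low energy estimates for the unperturbed operator}

Both theorems rest on two results about $t$ alone. From now on $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L_2(\nu)$, and a subscript restricts the region of integration. Forms are antilinear in the first argument.

If $u\in\dom t+Z$, then $u$ and $\db u$ are locally integrable. Since $2\db=e^{i\varphi}(\partial_r+ir^{-1}\partial_\varphi)$, the functions $a_k(r):=\av{z^{-k}u}$ are locally absolutely continuous on $(0,\infty)$, and
\begin{equation}\label{eq:ak}
a_k'(r)=\av{z^{-k}e^{-i\varphi}\,2\db u}.
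\end{equation}
We define a projection onto $Z$ by $\Pi u:=\sum_{k=0}^{n-1}a_k(1)z^k$.

\begin{proposition}[Hardy inequality]\label{hardy}
Under Assumption \ref{ass:b},
$$
\int\omega\,|u-\Pi u|^2\dd\nu\leq C\,t[u],\qquad u\in\dom t+Z,
$$
with $\omega=(2+|x|)^{-2-\delta}$ for any $\delta>0$. If $\Phi\notin\Z$, one can take $\delta=0$. If $L$ and $1/L$ are bounded on $[1,\infty)$, one can take $\omega=(2+|x|)^{-2}\ln^{-2}(2+|x|)$.
\end{proposition}

Related inequalities for short-range fields appear in \cite{W,FK,BK}. In particular, \cite{BK} separates the critical angular momenta by a condition at $r=1$.

Put $t_\kappa[u]:=t[u]+\kappa^2\|u\|^2$. By Proposition \ref{hardy}, $\Pi$ is continuous on $(\dom t,t_\kappa)$, and it is clearly onto. So for $p\in Z$ the minimum
$$
M_\kappa[p]:=\min\{t_\kappa[u]:\ u\in\dom t,\ \Pi u=p\}
$$
is attained at a unique $J_\kappa p$. The map $J_\kappa$ is linear, and
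\begin{equation}\label{eq:split}
\dom t=J_\kappa Z\oplus\mathcal D_0,\qquad\mathcal D_0:=\dom t\cap\ker\Pi,
\end{equation}
is a $t_\kappa$-orthogonal decomposition.

\begin{theorem}[Energy of the threshold states]\label{cap}
Under Assumption \ref{ass:b}, let $(e_j)$ be any basis of $Z$ with property {\rm(i)}. Then, uniformly in $(x_j)\in\C^n$,
$$
M_\kappa\Big[\sum_jx_je_j\Big]=(1+o(1))\sum_jm_j(\kappa)|x_j|^2\qquad\text{as }\kappa\to0+ .
$$
\end{theorem}

Section \ref{sec:free} contains the proofs of these two results. In Section \ref{sec:main} we add the potential and deduce Theorems \ref{main} and \ref{mainrem}.

\section{Proof of Proposition \ref{hardy} and Theorem \ref{cap}}\label{sec:free}

\subsection{The weight}

By \eqref{eq:L} we have $rL'(r)/L(r)\to0$. Hence $L(sr)/L(r)\to1$ for each $s>0$, and for every $\delta>0$
\begin{equation}\label{eq:potter}
L(r)/L(r')\leq C_\delta\max\{r/r',r'/r\}^\delta,\qquad r,r'\geq1 .
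\end{equation}
Fatou's lemma gives
\begin{equation}\label{eq:kar}
L(r)^{\pm1}=o\Big(\int_1^rL(s)^{\pm1}\,\frac{\mathrm ds}s\Big),\qquad r\to\infty .
\end{equation}
It follows that each $m_k$ is increasing for small $\kappa$ and tends to zero with $\kappa$. Moreover, $\kappa m_k'/m_k\to2\min\{\mu_k,1\}$ and
\begin{equation}\label{eq:sep}
\kappa^2=o(m_k),\quad m_j=o(m_k)\qquad\text{for }k\geq N,\ j<k .
\end{equation}

The function $\xi-\av\xi$ need not be bounded on any open set. The next two lemmas control it in the mean, using Jensen's inequality as in \cite{EV}.

\begin{lemma}\label{lem:circle}
As $r\to\infty$, $\eta(r):=\av{e^{2|\xi-\av\xi|}}-1\to0$. If $\int|y|\dd|B|<\infty$, then $\av{e^{cr|\xi-\av\xi|}}\leq C$ for some $c>0$ and all large $r$.
\end{lemma}

\begin{proof}
Let $\tau:=r^{-1}+\int\min\{1,|y|/r\}\dd|B|$. Then $\tau\to0$, and $\tau=O(1/r)$ under the moment condition. For $|x|=r$,
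$$
\xi(x)-\av\xi=-\frac1{2\pi}\int\ell(x,y)\dd B(y),\qquad\ell(x,y):=\ln\frac{|x-y|}{\max\{r,|y|\}} .
$$
The region $|y|\leq r/2$ contributes at most $C\tau$ in modulus. The rest contributes at most $\tau\int|\ell|\dd\beta$, where $\beta$ is the restriction of $|B|$ to $\{|y|>r/2\}$, normalized to mass one. (If the restriction vanishes, take any probability measure.) If $\varphi$ is the angle between $x$ and $y$, then $|\sin\varphi|\leq e^{\ell}\leq2$. Hence $\av{e^{|\ell|/2}}\leq C$ uniformly in $y$, and by Jensen's inequality
$$
\av{e^{|\xi-\av\xi|/(2\tau)}}\leq C .
$$
This gives the second claim. By H\"older's inequality it also gives $1+\eta\leq C^{4\tau}\to1$.
\end{proof}

In particular $\av{e^{\pm2\xi}}\sim(r^{-2\Phi}L(r))^{\pm1}$, so $Z\cap L_2(\nu)=Z_0$. Let $A_0:=\{|x|<1\}$ and $A_j:=\{2^{j-1}\leq|x|<2^j\}$ for $j\geq1$. Put $L_j:=L(2^j)$ and $\rho_j:=2^{-2j\Phi}L_j$.

\begin{lemma}\label{lem:block}
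We have $\int_{A_j}e^{\pm2\xi}\dd x\leq C4^j\rho_j^{\pm1}$ and, for all $j,l\geq0$,
$$
\Big\|\int_{A_l}\frac{|f(\zeta)|}{|\cdot-\zeta|}\dd^2\zeta\Big\|_{A_j}\leq C\,2^{\min\{j,l\}}(\rho_j/\rho_l)^{1/2}\|f\|_{A_l}.
$$
\end{lemma}

\begin{proof}
There are $b\in(0,1)$ and $\delta\in(0,1/16)$ with the following property. For every $j$ and every disc $D$ of radius $2\delta2^j$ centred in $A_j$, the doubled disc satisfies $|B|(2D)\leq2\pi b$. For large $j$ this holds because $B$ is finite. For the remaining $j$ it follows by compactness from the bound on the atoms.

Let $z,\zeta\in D$. The part of $B$ outside $2D$ contributes a bounded amount to $\xi(z)-\xi(\zeta)$, since $1/3\leq|\zeta-y|/|z-y|\leq3$ there. Let $\beta$ be the normalized restriction of $|B|$ to $2D$. By Jensen's inequality,
\begin{align*}
e^{|\xi(z)-\xi(\zeta)|}&\leq C\int\max\Big\{\frac{|\zeta-y|}{|z-y|},\frac{|z-y|}{|\zeta-y|}\Big\}^{b}\dd\beta(y)\\
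&\leq C\int\Big(1+\frac{|z-\zeta|^b}{|z-y|^b}+\frac{|z-\zeta|^b}{|\zeta-y|^b}\Big)\dd\beta(y).
\end{align*}
Fixing a typical $\zeta$, we see that $e^{\pm\xi}\in L_2(D)$. Together with Lemma \ref{lem:circle} this proves the first claim. We also see that the kernel $k(z,\zeta):=e^{\xi(z)-\xi(\zeta)}|z-\zeta|^{-1}$ has norm at most $C2^j$ on $L_2(D,\mathrm dx)$. For the first of the three terms this is Schur's test. The other two give kernels with Hilbert--Schmidt norm at most $C2^j$, uniformly in $y$.

The second claim is a bound for $k$ as an operator from $L_2(A_l,\mathrm dx)$ to $L_2(A_j,\mathrm dx)$. Where $|z-\zeta|\geq\delta2^j$ we have $|z-\zeta|\geq c\,2^{\max\{j,l\}}$, and the first claim gives the required bound for the Hilbert--Schmidt norm. The region $|z-\zeta|<\delta2^j$ is empty unless $|j-l|\leq1$. In that case $\rho_j\asymp\rho_l$, and the region is covered by a bounded number of sets $D\times D$.
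\end{proof}

\subsection{The Hardy inequality}

\begin{proof}[Proof of Proposition \ref{hardy}]
Neither side changes if we add an element of $Z$ to $u$, so let $u\in\dom t$. Smooth cut-offs $\chi(\cdot/R)u$ converge to $u$ in the form norm and have the same projection. By Fatou's lemma we may thus assume that $u$ has compact support.

Let $f=\db u$. Then $u=(\pi z)^{-1}*f$, and integrating \eqref{eq:ak} gives $a_k(1)=-\pi^{-1}\int_{|\zeta|>1}\zeta^{-k-1}f\dd^2\zeta$. Summing a geometric series, we find
$$
(u-\Pi u)(z)=\frac1\pi\int_{|\zeta|<1}\frac{f(\zeta)}{z-\zeta}\dd^2\zeta+\frac1\pi\int_{|\zeta|>1}\Big(\frac z\zeta\Big)^n\frac{f(\zeta)}{z-\zeta}\dd^2\zeta .
$$
Put $X_j:=2^{-j}\|u-\Pi u\|_{A_j}$ and $Y_l:=\|f\|_{A_l}$. Lemma \ref{lem:block} gives, with $s=n$,
\begin{equation}\label{eq:dyadic}
X_j\leq C\sum_{l\geq0}2^{(j-l)(s-\Phi)-(j-l)_+}(L_j/L_l)^{1/2}\,Y_l .
\end{equation}
If $\Phi<0$, then $n=0$, and \eqref{eq:dyadic} shows that $X_0^2\leq C\sum Y_l^2$. In this case \eqref{eq:dyadic} also holds for $j\geq1$ with any integer $s\leq0$, because $z^{-s}u=(\pi z)^{-1}*(z^{-s}f)$. Hence we may use $s=\lfloor\Phi\rfloor+1$ in all cases, except when $\Phi\in\N_0$ and $n=\Phi$.

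If $\Phi\notin\Z$, then $0<s-\Phi<1$. By \eqref{eq:potter} the coefficients in \eqref{eq:dyadic} decay exponentially in $|j-l|$, and so $\sum X_j^2\leq C\sum Y_l^2$.

If $s-\Phi=1$, the coefficients are $2^{-(l-j)_+}(L_j/L_l)^{1/2}$. By \eqref{eq:potter} and the Schwarz inequality, $X_j^2\leq C_\delta2^{\delta j}\sum Y_l^2$ for every $\delta>0$. If $L\asymp1$, the discrete Hardy inequality gives $\sum(1+j)^{-2}X_j^2\leq C\sum Y_l^2$.

Finally, let $s=n=\Phi$. Then $\sum L_l^{-1}<\infty$ by the definition of $n$, which excludes $L\asymp1$. The Schwarz inequality gives $X_j^2\leq CL_j\sum Y_l^2\leq C_\delta2^{\delta j}\sum Y_l^2$. In each case summation over $j$ proves the assertion.
\end{proof}

As a consequence, the kernel of $t$ is $Z\cap L_2(\nu)=Z_0$.

\subsection{A half-line problem}

Fix $R\geq1$. For a positive weight $\sigma$ let
$$
E_\sigma[a]:=\int_R^\infty\big(|a'|^2+\kappa^2|a|^2\big)\sigma\dd r,\qquad c(\sigma):=\inf\{E_\sigma[a]:\ a(R)=1\}.
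$$
The next lemma is essentially known from the theory of Kre\u\i n strings, see \cite{Ka}. So is the passage to the dual string in its proof. The Bessel trial function is that of \cite{FMV}.

\begin{lemma}\label{lem:1d}
For $N\leq k<n$ one has $c(\sigma_k)\sim m_k(\kappa)$ as $\kappa\to0+$.
\end{lemma}

\begin{proof}
We drop the index $k$ and first bound $c(\sigma)$ from above.

For $0<\mu<1$ let $F(s):=2^{1-\mu}\Gamma(\mu)^{-1}s^\mu K_\mu(s)$, with $K_\mu$ the modified Bessel function. Then $F(0)=1$, $F'(s)=-2^{1-\mu}\Gamma(\mu)^{-1}s^\mu K_{1-\mu}(s)$ and $(s^{1-2\mu}F')'=s^{1-2\mu}F$. Hence $H:=(F'^2+F^2)s^{1-2\mu}$ satisfies
\begin{equation}\label{eq:H}
\int_0^\infty H\dd s=-\lim_{s\to0}s^{1-2\mu}FF'=\gamma_\mu,\qquad H(s)\leq Cs^{2\min\{\mu,1-\mu\}-1}e^{-s}.
\end{equation}
Take $a(r)=F(\kappa r)/F(\kappa R)$. By \eqref{eq:potter} and dominated convergence,
$$
E_\sigma[a]=\frac{\kappa^{2\mu}}{F(\kappa R)^{2}}\int_{\kappa R}^\infty H(s)L(s/\kappa)\dd s\sim m .
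$$
For $\mu=1$ take $a(r)=\min\{1,(2-\kappa r)_+\}$. Then $E_\sigma[a]\leq m+C\kappa^2L(1/\kappa)$. For $\mu=0$ take
$$
a(r)=I^{-1}\Big(\int_r^{1/\kappa}\sigma^{-1}\dd s\Big)_+,\qquad I:=\int_R^{1/\kappa}\sigma^{-1}\dd s\sim m^{-1}.
$$
Then $E_\sigma[a]\leq I^{-1}+CI^{-2}L(1/\kappa)^{-1}$ by \eqref{eq:potter}. In view of \eqref{eq:kar}, we have $c(\sigma)\leq(1+o(1))m$ in all three cases.

Now let $a(R)=b(R)=1$, with $E_\sigma[a]$ and $E_{1/\sigma}[b]$ finite. Then $ab$ and $(ab)'$ are integrable, so
$$
\kappa=\kappa\,\Big|\int_R^\infty(a'b+ab')\dd r\Big|\leq E_\sigma[a]^{1/2}E_{1/\sigma}[b]^{1/2}.
$$
Therefore
\begin{equation}\label{eq:dual}
c(\sigma)\,c(1/\sigma)\geq\kappa^2 .
\end{equation}
Passing from $\sigma$ to $1/\sigma$ replaces $(\mu,L)$ by $(1-\mu,1/L)$. It preserves the only properties used above, namely slow variation and $\int^\infty\sigma=\int^\infty\sigma^{-1}=\infty$. Since $\gamma_\mu\gamma_{1-\mu}=1$, it replaces $m$ by $\kappa^2/m$. So $c(1/\sigma)\leq(1+o(1))\kappa^2/m$, and \eqref{eq:dual} gives the lower bound.
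\end{proof}

\subsection{The upper bound}

We turn to Theorem \ref{cap}. By \eqref{eq:sep}, replacing $e_k$ by $z^k$ for $k\geq N$ changes the form on the right side by a factor $1+o(1)$. So we write
$$
p=p_0+\sum_kx_kz^k,\quad p_0\in Z_0,\qquad S:=\kappa^2\|p_0\|^2+\sum_km_k|x_k|^2 .
$$
In the rest of this section sums run over $N\leq k<n$. Note that $\kappa\sum|x_k|=o(S^{1/2})$.

Given $0<\eps<1$, fix $R\geq1$ such that $2\eta(r)\leq\eps$ for $r\geq R$ and $\|p_0\|_{|x|>R}\leq\eps\|p_0\|$ for all $p_0\in Z_0$. A trigonometric polynomial $T=\sum c_ke^{ik\varphi}$ has at most two terms, so $|T|^2\leq2\sum|c_k|^2$. Hence for $r\geq R$
\begin{equation}\label{eq:trig}
\av{|T|^2e^{\pm2(\xi-\av\xi)}}\leq(1+\eps)\sum|c_k|^2 .
\end{equation}
Choose $a_k$ equal to one on $[0,R]$ with $E_{\sigma_k}[a_k]\sim m_k$, and let $u_1:=\sum x_ka_k(r)z^k$. By \eqref{eq:trig} and \eqref{eq:sep},
$$
t_\kappa[u_1]\leq(1+\eps+o(1))\sum m_k|x_k|^2 .
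$$
Splitting the integral at $|x|=R$, we get
$$
\kappa^2|(p_0,u_1)|\leq\kappa\|p_0\|\Big(C_R\,\kappa\sum|x_k|+\eps\,t_\kappa[u_1]^{1/2}\Big)\leq(C\eps+o(1))S .
$$
Since $\Pi(p_0+u_1)=p$, we conclude that $M_\kappa[p]\leq t_\kappa[p_0+u_1]\leq(1+C\eps+o(1))S$.

\subsection{The lower bound}

Let $f$ be a function on the circle of radius $r\geq R$ with Fourier coefficients $c_k$, and form $T$ as above. Then $\sum|c_k|^2=\av{\overline Tf}$. The Schwarz inequality and \eqref{eq:trig} give
$$
\sum|c_k|^2\leq(1+\eps)\av{|f|^2e^{2(\xi-\av\xi)}}.
$$
Let $u\in\dom t$ with $\Pi u=p$. We apply this to $u$ and to $2e^{-i\varphi}\db u$, whose Fourier coefficients are $r^ka_k$ and $r^ka_k'$. The result is
\begin{equation}\label{eq:low}
(1+\eps)\,t_\kappa[u]\geq\kappa^2\|u\|_{|x|<R}^2+\sum c(\sigma_k)|a_k(R)|^2 .
\end{equation}
By Proposition \ref{hardy} and \eqref{eq:ak},
$$
\|u-p\|_{|x|<R}+\sum|a_k(R)-x_k|\leq C_R\,t[u]^{1/2}.
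$$
Since $\kappa$ and $c(\sigma_k)$ tend to zero, replacing $u$ by $p_0$ and $a_k(R)$ by $x_k$ changes the square root of the right side of \eqref{eq:low} by $o(t[u]^{1/2}+S^{1/2})$. With Lemma \ref{lem:1d} this gives $t_\kappa[u]\geq(1-C\eps-o(1))S$. As $\eps$ is arbitrary, Theorem \ref{cap} is proved.\qed

\section{Proof of Theorems \ref{main} and \ref{mainrem}}\label{sec:main}

\subsection{The potential}\label{sec:pot}

In the spirit of \cite{W}, we enlarge the form domain so that it contains the virtual levels. Fix a Hilbert norm $|\cdot|$ on $Z$ and let
$$
\mathcal E:=\dom t+Z,\qquad\|u\|_*^2:=t[u]+|\Pi u|^2 .
$$
By Proposition \ref{hardy}, $\|u\|_{|x|<R}\leq C_R\|u\|_*$ for every $R$.

\begin{lemma}\label{lem:v}
Let $V$ satisfy Assumption \ref{ass:v}{\rm(a)}. Then {\rm(b)} is equivalent to
\begin{equation}\label{eq:vbd}
|v[u]|\leq C\|u\|_*^2,\qquad u\in\dom t .
\end{equation}
It holds for $V$ and for $|V|$ if $V=O(\omega)$ at infinity, with $\omega$ as in Proposition \ref{hardy}.
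\end{lemma}

\begin{proof}
If $|v|\leq Ct$ on $\mathcal D_0$, then (b) holds, since $\mathcal D_0$ has finite codimension. This bound follows from \eqref{eq:vbd}. It also holds for $V$ and $|V|$ if $V=O(\omega)$, by Proposition \ref{hardy} near infinity and by (a), applied to a cut-off of $u$, on the rest.

Conversely, assume (b) and fix a small $\alpha$. There is an $R$ such that $\alpha|v[u]|\leq t[u]$ for all $u\in\dom t$ with compact support in $\{|x|>R\}$. Otherwise one of the forms $t\pm\alpha v$ would be negative on infinitely many functions with disjoint supports. By approximation the bound holds for all $u\in\dom t$ vanishing on $\{|x|<2R\}$. Take smooth real $\chi,\tilde\chi$ with $\chi^2+\tilde\chi^2=1$, where $\chi$ has compact support and equals one for $|x|\leq2R$. By (a),
$$
|v[u]|\leq|v[\chi u]|+|v[\tilde\chi u]|\leq C\big(t[\chi u]+\|\chi u\|^2+t[\tilde\chi u]\big)\leq C\|u\|_*^2 .
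$$
This is \eqref{eq:vbd}.
\end{proof}

If $n=0$, then \eqref{eq:vbd} proves Theorem \ref{main}. From now on $n\geq1$, and hence $\Phi\geq0$.

Since $\int^\infty\sigma_{n-1}^{-1}=\infty$, there are compactly supported radial Lipschitz functions $0\leq\chi_i\leq1$, equal to one for $r\leq i$, with $\int|\chi_i'|^2\sigma_{n-1}\dd r\to0$. By Lemma \ref{lem:circle}, $\|\chi_ip-p\|_*\to0$ for $p\in Z$. Thus $\dom t$ is dense in $\mathcal E$, and $\mathcal D_0$ is dense in $\mathcal E\cap\ker\Pi$. By \eqref{eq:vbd}, $v$ extends continuously to $\mathcal E$. In particular,
$$
v[p,p']=\lim_{i\to\infty}\int V\chi_i^2\,\overline p\,p'\dd\nu ,\qquad p,p'\in Z.
$$
If $|V|$ also satisfies (b), then $\int|V||p|^2\dd\nu<\infty$ by Fatou's lemma, and the cut-offs can be omitted.

By Riesz's theorem there is a linear map $G$ from $Z$ into the closure of $\db\mathcal D_0$ in $L_2(\nu)$ such that
\begin{equation}\label{eq:G}
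v[u-\Pi u,p]=(2\db u,Gp),\qquad u\in\mathcal E,\ p\in Z .
\end{equation}
We set $w[p]:=\|Gp\|^2$ on $Z$, and check that this agrees with \eqref{eq:w} on $\mathcal K$. For $p\in\mathcal K$ the left side of \eqref{eq:G} equals $v[u,p]$. Testing with $u\in C_0^\infty$ shows that $g_p:=-e^{2\xi}Gp$ solves $2\partial_zg_p=Vp\,e^{2\xi}$. This gives \eqref{eq:w}, and it gives $w[p]>0$ for $p\neq0$ because $V\not\equiv0$.

By Lemma \ref{lem:block}, any $g\in L_2(e^{-2\xi}\mathrm dx)$ satisfies $4^{-j}\int_{A_j}|g|\dd x\leq C2^{-j}\rho_j^{1/2}\to0$. An antiholomorphic function on $\C$ whose modulus has means tending to zero over $A_j$ vanishes, by Cauchy's estimates. This proves the uniqueness of $g_p$, and also the convolution formula for compactly supported $V$.

\subsection{Reduction to a matrix}

Let $\mathcal N(\alpha,\kappa)$ be the dimension of the spectral subspace of $P^--\alpha V$ for $(-\infty,-\kappa^2)$. It equals $\ind(t_\kappa-\alpha v)$, where $\ind$ denotes the maximal dimension of a subspace on which a form is negative definite.

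\begin{proposition}\label{prop:red}
For every $0<\eps<1$ there is a $\delta>0$ such that for $0<\alpha,\kappa<\delta$ one has $\ind Q^+\leq\mathcal N(\alpha,\kappa)\leq\ind Q^-$, where
$$
Q^\pm[p]:=(1\pm\eps)M_\kappa[p]-\alpha v[p]-\alpha^2w[p]\pm\eps\alpha^2|p|^2,\qquad p\in Z .
$$
\end{proposition}

\begin{proof}
Choose a linear map $G_\eps:Z\to\mathcal D_0$ with $\|2\db G_\eps p-Gp\|\leq\eps|p|$. Let $\alpha\leq\eps$, and let $\kappa$ be so small that $\kappa\|G_\eps p\|\leq\eps|p|$. The constants below do not depend on $\eps$.

For $u\in\dom t$ and $p=\Pi u$, \eqref{eq:vbd} and \eqref{eq:G} give
\begin{align*}
v[u]&=v[p]+2\re v[u-p,p]+v[u-p]\\
&=v[p]+2\re t_\kappa[u,G_\eps p]+O\big(\eps|p|\,t_\kappa[u]^{1/2}+t[u]\big).
\end{align*}
Put $\tilde u:=u-\alpha G_\eps\Pi u$. The map $u\mapsto\tilde u$ is a linear bijection of $\dom t$, and $\Pi\tilde u=p$. We have $t_\kappa[G_\eps p]=w[p]+O(\eps|p|^2)$ and $t_\kappa[u]\leq2t_\kappa[\tilde u]+C\alpha^2|p|^2$. Completing the square, we obtain
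$$
t_\kappa[u]-\alpha v[u]=t_\kappa[\tilde u]-\alpha v[p]-\alpha^2w[p]+O\big(\eps\,t_\kappa[\tilde u]+\eps\alpha^2|p|^2\big).
$$
By \eqref{eq:split}, $\tilde u=J_\kappa p+g$ with $g\in\mathcal D_0$ and $t_\kappa[\tilde u]=M_\kappa[p]+t_\kappa[g]$. For small $\eps$ the terms $(1\pm C\eps)t_\kappa[g]$ are positive and do not affect the index. Renaming $\eps$ completes the proof.
\end{proof}

\subsection{Adapted bases}

The following is a variant of the familiar normal form of a Hermitian matrix under triangular congruence.

\begin{lemma}\label{lem:basis}
There is an adapted basis of $Z$.
\end{lemma}

\begin{proof}
By induction on $k=N,\dots,n$ we construct a basis $e_0,\dots,e_{k-1}$ of the polynomials of degree less than $k$ that satisfies (i) and (ii). For $k=N$ we diagonalize $v$ on $Z_0$.

Given such a basis with $k<n$, let $I$ be the set of zero rows of its $k\times k$ matrix. The form $v$ is non-degenerate on $Y:=\operatorname{span}\{e_j:j\notin I\}$. So there is an $e_k\in z^k+Y$ which is $v$-orthogonal to $Y$. If $v[e_j,e_k]=0$ for all $j\in I$, the step is complete.

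Otherwise we make a unitary change among the $e_j$ with $j\in I$, $j<N$, after which $v[e_j,e_k]\neq0$ for at most one of them. Let $i$ be the smallest index in $I$ with $v[e_i,e_k]\neq0$. Any other such index $j\in I$ satisfies $j>i$ and $j\geq N$. Subtracting a multiple of $e_i$ from $e_j$, we achieve $v[e_j,e_k]=0$. Finally we add a multiple of $e_i$ to $e_k$ to achieve $v[e_k]=0$. These operations preserve (i). They change no other matrix entry, because $i\in I$. Hence (ii) holds.

To obtain (iii), we diagonalize $w$ on $\mathcal K\cap Z_0$ by a unitary change of basis. We then $w$-orthogonalize the remaining $e_k\in\mathcal K$ in increasing order, without normalizing them. This preserves (i) and (ii).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Write $p=\sum x_je_j$ in the adapted basis, take $|p|^2=\sum|x_j|^2$, and let $I:=\{j:e_j\in\mathcal K\}$. We insert Theorem \ref{cap} into Proposition \ref{prop:red} and estimate the terms of $w$ that involve an index outside $I$ by the Schwarz inequality. It follows that Proposition \ref{prop:red} remains true with $Q^\pm$ replaced by
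\begin{multline*}
(1\pm\eps)\sum_jm_j|x_j|^2-\alpha\sum_{j,k}v_{jk}\overline{x_j}x_k\\
-\alpha^2\sum_{j\in I}\big(w[e_j]\mp\eps\big)|x_j|^2\pm C_\eps\alpha^2\sum_{j\notin I}|x_j|^2 .
\end{multline*}
By (ii) these forms are direct sums of blocks of size one and two. Let $\alpha$ and $\kappa$ be small.

A block with $v_{jj}<0$ is positive. A block with $v_{jj}>0$ is negative exactly when $(1\pm\eps)m_j<\alpha v_{jj}\mp C_\eps\alpha^2$. A block with $j\in I$ is negative exactly when $(1\pm\eps)m_j<\alpha^2(w[e_j]\mp\eps)$.

A block with $v_{jk}\neq0$, $j<k$, has diagonal entries $d_i=(1\pm\eps)m_i\pm C_\eps\alpha^2$, $i=j,k$. Its larger eigenvalue is at least $\alpha|v_{jk}|-C_\eps\alpha^2>0$. So its index is one if $d_jd_k<\alpha^2|v_{jk}|^2$ and zero otherwise. Here $d_jd_k=(1\pm\eps)^2m_jm_k+o(\alpha^2)$ as $(\alpha,\kappa)\to0$.

For each block $b$ listed in (A), (B) and (C), write the asserted relation as $f_b(\kappa)\sim\tau_b(\alpha)$. The function $f_b$ is continuous and increasing near zero, and $f_b(0+)=0$. Define $\kappa_b$ and $\kappa_b^\pm$ by $f_b(\kappa_b)=\tau_b$ and $f_b(\kappa_b^\pm)=(1\pm\eps)\tau_b$. After renaming $\eps$, we have shown that
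$$
\#\{b:\kappa<\kappa_b^-\}\leq\mathcal N(\alpha,\kappa)\leq\#\{b:\kappa<\kappa_b^+\},\qquad0<\alpha,\kappa<\delta(\eps).
$$
Letting $\kappa\to0$, we see that the number of negative eigenvalues equals the number of listed blocks. Write them as $-\kappa_1^2\leq-\kappa_2^2\leq\dots$. Since $\kappa_b^+\to0$ as $\alpha\to0$, the number $\kappa_i$ lies for small $\alpha$ between the $i$-th largest $\kappa_b^-$ and the $i$-th largest $\kappa_b^+$. We assign $\kappa_i$ to the block with the $i$-th largest $\kappa_b$.

Call a block exceptional if it consists of a single index $j$ with $\mu_j=0$. There is at most one such block. For any other block, $\kappa f_b'/f_b$ has a positive limit. Hence $\kappa_b^\pm=\kappa_b(1+O(\eps))$, and these numbers exceed a fixed power of $\alpha$. For the exceptional block, $\kappa_b^+$ tends to zero faster than any power of $\alpha$, by \eqref{eq:potter}. That block therefore comes last in all three orderings, and its $\kappa_i$ lies in $[\kappa_b^-,\kappa_b^+]$. For the other blocks we get $\kappa_i=\kappa_b(1+O(\eps))$. In both cases $f_b(\kappa_i)=\tau_b(1+O(\eps))$ for small $\alpha$. Since $\eps$ is arbitrary, the theorem follows.\qed

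\subsection{Proof of Theorem \ref{mainrem}}

We may assume $\delta\leq1$, and we write $\theta=\theta_\kappa$. By \eqref{eq:L}, $L(r)=1+O(r^{-1-\delta})$. So computing $m_k$ with $L\equiv1$ changes it by a factor $1+O(\theta)$, and we do so from now on. We have $n>N$ and $\mu_{n-1}<1$, and inspection of \eqref{eq:m} shows that
\begin{equation}\label{eq:theta}
m_{n-1}\leq C\theta,\qquad m_j\leq C\theta^2\ \ (j<n-1),\qquad\kappa^2\leq C\theta\,m_k\ \ (k\geq N).
\end{equation}

\emph{First step. The weights.} Let $X$ be either $\xi-\av\xi$ or $\xi-\av\xi+\ln|e_k/z^k|$ with $k\geq N$. For large $r$ we have $\av X=0$, and $\av{e^{cr|X|}}\leq C$ by Lemma \ref{lem:circle}. Hence $\av{e^{\pm2X}}=1+O(r^{-2})$, and also $\eta(r)=O(1/r)$. Thus the two weights
$$
\sigma_k^+:=r\av{|e_k|^2e^{2\xi}},\qquad\sigma_k^-:=r^{2k+1}/\av{e^{-2\xi}}
$$
equal $r^{1-2\mu_k}(1+O(r^{-1-\delta}))$.

Fix a large $R$, and let $a$ be the trial function from Lemma \ref{lem:1d} for $L\equiv1$. Then $E_{\sigma_k^\pm}[a]\leq(1+C\theta)m_k$. For $\mu_k\in\{0,1\}$ this is immediate. For $\mu=\mu_k\in(0,1)$ it follows from $0\leq1-F(s)\leq Cs^{2\mu}$ and from $\int_{\kappa R}^\infty H(s)(\kappa/s)^{1+\delta}\dd s\leq C\theta$; see \eqref{eq:H}. The same argument applies to $1/\sigma_k^\pm$. By \eqref{eq:dual},
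\begin{equation}\label{eq:cq}
c(\sigma_k^\pm)=m_k\big(1+O(\theta)\big).
\end{equation}

\emph{Second step. The form $M_\kappa$.} We divide the indices into \emph{levels}, namely $\{0,\dots,N-1\}$ and the singletons $\{k\}$ with $k\geq N$. For a level $\Lambda$, let $m_\Lambda$ be the common value of its $m_j$, and let $p_\Lambda:=\sum_{j\in\Lambda}x_je_j$. We claim that for all $p\in Z$
\begin{equation}\label{eq:UL}
M_\kappa[p_\Lambda]\leq(1+C\theta)\,m_\Lambda|p_\Lambda|^2,\qquad M_\kappa[p]\geq(1-C\theta)\,m_\Lambda|p_\Lambda|^2 .
\end{equation}

Let first $\Lambda=\{k\}$ with $k\geq N$. Extend $a$ by one to $[0,R]$ and put $u_\kappa:=a(r)e_k$. Then
\begin{equation}\label{eq:uk}
t_\kappa[u_\kappa]=E_{\sigma_k^+}[a]+O(\kappa^2)\leq(1+C\theta)m_k,
\end{equation}
which is the upper bound. Now let $\Pi u=p$. We use \eqref{eq:ak} and the Schwarz inequality, on the annulus $1<|x|<R$ and on each circle outside it. With some $c_R>0$ this gives
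$$
t_\kappa[u]\geq c_R|a_k(R)-a_k(1)|^2+c(\sigma_k^-)|a_k(R)|^2\geq(1-C\theta)\,m_k|a_k(1)|^2 .
$$
In the last step we minimized over $a_k(R)$ and used \eqref{eq:cq} and \eqref{eq:theta}. If $k=n-1$, then $x_k=a_k(1)$, and the lower bound follows. Otherwise $k=n-2$ and $x_k=a_k(1)+O(|x_{n-1}|)$. The lower bound then follows because $m_{n-2}/m_{n-1}=\kappa^2\ln^2\kappa\leq C\theta^2$.

Next let $\Lambda=\{0,\dots,N-1\}$ with $N\geq1$, and write $p_0=p_\Lambda$. The upper bound follows by taking $u=p_0$. For the lower bound we first show that
\begin{equation}\label{eq:perp}
\kappa\|p_0\|\leq C\theta^{1/2}\,t_\kappa[u]^{1/2}\qquad\text{if }\Pi u=p\text{ and }u\perp Z_0 .
\end{equation}
Let $D:=\{|x|<1/\kappa\}$. Since $(p_0,u)=0$, we have for small $\kappa$
$$
\tfrac12\|p_0\|^2\leq\|p_0\|_D^2\leq|(p_0,p-p_0)_D|+|(p_0,u-p)_D|+|(p_0,u)_{\R^2\setminus D}| .
$$
We bound each of the three terms by $C\kappa^{-1}\theta^{1/2}\|p_0\|\,t_\kappa[u]^{1/2}$.

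For $j<N$, $k<n$ and $k\neq j$, the bound $\eta=O(1/r)$ gives $r|\av{\bar z^jz^ke^{2\xi}}|\leq Cr^{-\mu_j-\mu_k}$. This is integrable at infinity, since $\mu_j>1$ and $\mu_k\geq0$. So the first term is at most $C\|p_0\|\,|p-p_0|$. By Theorem \ref{cap} and \eqref{eq:theta}, $|p-p_0|^2\leq Ct_\kappa[u]/m_N\leq C\kappa^{-2}\theta\,t_\kappa[u]$.

For the other two terms let $\mu=\mu_N\in(0,1]$. For large $r$ we have $\av{|p_0|^2e^{2\xi}}\leq C\|p_0\|^2r^{-2-2\mu}$. By Proposition \ref{hardy}, the second term is at most $C\|p_0\|\,t[u]^{1/2}$ times $\kappa^{\mu-1}$ if $\mu<1$, and times $|\ln\kappa|^{3/2}$ if $\mu=1$. The third is at most $C\kappa^\mu\|p_0\|\,\|u\|\leq C\kappa^{\mu-1}\|p_0\|\,t_\kappa[u]^{1/2}$. This proves \eqref{eq:perp}.

A general $u$ with $\Pi u=p$ is a sum $u_0+u^\perp$ with $u_0\in Z_0$ and $u^\perp\perp Z_0$. We have $t_\kappa[u]=\kappa^2\|u_0\|^2+t_\kappa[u^\perp]$. Applying \eqref{eq:perp} to $u^\perp$, we get
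$$
\kappa\|p_0\|\leq\kappa\|u_0\|+C\theta^{1/2}t_\kappa[u^\perp]^{1/2}\leq(1+C^2\theta)^{1/2}\,t_\kappa[u]^{1/2}.
$$
This completes the proof of \eqref{eq:UL}.

The form $M_\kappa[p]-(1-C\theta)m_\Lambda|p_\Lambda|^2$ is non-negative, and it is $O(\theta m_\Lambda)$ at $e_j$ for $j\in\Lambda$. By polarization and the Schwarz inequality,
\begin{equation}\label{eq:Mjk}
M_\kappa[e_j,e_k]=\begin{cases}m_j\big(\delta_{jk}+O(\theta)\big),&j,k\text{ in the same level},\\
O\big((\theta\,m_jm_k)^{1/2}\big),&\text{otherwise}.\end{cases}
\end{equation}

\emph{Third step. The effective matrix.} For small $\alpha$ we have $t_\kappa-\alpha v\geq t_\kappa/2$ on $\mathcal D_0$. Hence
$$
Q[p]:=\min\{t_\kappa[u]-\alpha v[u]:\ u\in\dom t,\ \Pi u=p\}
$$
is a Hermitian form on $Z$. If $-\kappa^2$ is an eigenvalue with eigenfunction $u$, then $\Pi u\neq0$ is a null vector of $Q$. Minimizing over $u\in J_\kappa p+\mathcal D_0$ and using \eqref{eq:vbd}, we find
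$$
Q[p]=M_\kappa[p]-\alpha v[J_\kappa p]+O(\alpha^2|p|^2).
$$
Since $\|J_\kappa e_j-e_j\|_*^2=t[J_\kappa e_j]\leq Cm_j$,
\begin{equation}\label{eq:vjk}
v[J_\kappa e_j,J_\kappa e_k]=v_{jk}+O\big(m_j^{1/2}+m_k^{1/2}\big).
\end{equation}
By \eqref{eq:theta} the error is $O(\theta)$ if $j,k<n-1$.

We claim that it is $O(\theta)$ for $j=k=n-1$ as well. It suffices to show that $v[e_k,J_\kappa e_k-e_k]=O(\theta)$. By \eqref{eq:split}, \eqref{eq:UL} and \eqref{eq:uk},
$$
\|J_\kappa e_k-u_\kappa\|_*^2\leq t_\kappa[u_\kappa]-M_\kappa[e_k]\leq C\theta m_k\leq C\theta^2 .
$$
For $r\geq R$ we have $0\leq1-a(r)\leq Cm_kr^{2\mu_k}$ if $\mu_k>0$, and $0\leq1-a(r)\leq Cm_k\ln r$ if $\mu_k=0$. By the decay of $V$,
$$
v[e_k,u_\kappa-e_k]=\int V|e_k|^2(a-1)\dd\nu=O(m_k)=O(\theta).
$$
The two estimates together prove the claim.

\emph{Fourth step. Conclusion.} Let $-\kappa^2$ be the eigenvalue that Theorem \ref{main} assigns to $v_{jj}>0$, and let $\Lambda$ be the level of $j$. Then $m_\Lambda\sim\alpha v_{jj}$, so $\alpha\leq C\theta$. Consider the singular matrix
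$$
Q[e_i,e_k]\,(m_i+\alpha)^{-1/2}(m_k+\alpha)^{-1/2}.
$$
By \eqref{eq:Mjk} and the third step, it is the diagonal matrix with entries $(m_i-\alpha v_{ii})/(m_i+\alpha)$, up to errors $O(\theta)$ within a level and $O(\theta^{1/2})$ between levels. For $i\notin\Lambda$ the quotient $m_i/\alpha$ tends to $0$ or to $\infty$, by \eqref{eq:sep}. Since $v_{ii}\neq0$, the block complementary to $\Lambda$ has a bounded inverse. The Schur complement on $\Lambda$ is singular, and therefore
$$
\min_{i\in\Lambda}|m_\Lambda-\alpha v_{ii}|=O(\alpha\theta).
$$
Since $m_\Lambda/\alpha\to v_{jj}$, the minimum is attained at $i=j$ for small $\alpha$. This proves Theorem \ref{mainrem}.\qed

\end{document}
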